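\documentclass{elsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{frontmatter}

\title{Namioka spaces and games with pairs of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of Mykhaylyuk's theorem that
all $\beta-v$-unfavorable spaces are Namioka spaces. It rests on two
strategies for the player $\beta$. Each selects a sequence of pairs
of points of the compact factor, and each is checked by taking a
cluster point of that sequence. Nothing about Valdivia compacts is
used beyond their definition.
\end{abstract}

\begin{keyword}
Namioka space, separate continuity, topological game, Valdivia
compact

AMS Subject Classification: 54C05, 54D30, 54E52, 91A44.
\end{keyword}
\end{frontmatter}

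\section{Introduction}

The question of how many points of joint continuity a separately
continuous function must have goes back to R.~Baire \cite{B}. For
products with a compact factor, the basic result is due to
I.~Namioka \cite{N}, and the following terminology comes from it.

A function $f:X\times Y\to\mathbb R$ is said to have {\it the Namioka
property} when its points of joint continuity include $A\times Y$ for
some dense $G_\delta$-subset $A$ of $X$. {\it A Namioka space} is a
Baire space $X$ such that this holds whenever $Y$ is compact and $f$
is separately continuous. Namioka's theorem shows, in particular,
that \v Cech-complete spaces are of this kind.

J.~P.~R.~Christensen \cite{C} and J.~Saint-Raymond \cite{S} replaced
completeness by conditions on a game. Fix a nonempty family
$\mathcal P$ of subsets of $X$. In {\it the $G_{\mathcal P}$-game},
two players build a chain
$$
U_0\supseteq V_1\supseteq U_1\supseteq V_2\supseteq U_2\supseteq\dots
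$$
of nonempty open subsets of $X$. The sets $U_n$ are chosen by $\beta$.
The sets $V_n$ are chosen by $\alpha$, who names a set
$P_n\in\mathcal P$ together with $V_n$. The play is won by $\alpha$ if
$\bigcap_n U_n=\bigcap_n V_n$ meets $\overline{\bigcup_n P_n}$, and by
$\beta$ if it does not. When no strategy of $\beta$ is winning, $X$ is
{\it $\beta$-unfavorable} in this game. The choice
$\mathcal P=\{X\}$ gives the Choquet game.

Such a space $X$ is known to be a Namioka space when $\mathcal P$
consists of the finite sets (Saint-Raymond \cite{S}), the compact sets
(M.~Talagrand \cite{T}), the $\mathcal K$-analytic sets (G.~Debs
\cite{D}), the bounded sets (O.~Maslyuchenko \cite{M}) or the
$\mathcal K$-countably-determined sets (V.~Rybakov \cite{R}).
V.~Mykhaylyuk \cite[Theorem 4.3]{My1} unified these results. He showed
that any family $\mathcal P$ will do, provided that it is closed under
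finite unions and that compact subsets of $C_p(X)$ restrict to
Valdivia compacts on its members. The resulting spaces are called
$\beta-v$-unfavorable; the definitions are recalled in Sections 3
and 4.

The proof in \cite{My1} first characterizes the Namioka property by
approximate dependence on countably many coordinates. It then uses a
possibly discontinuous section of a restriction map to move the
function to a Valdivia compact. A category and counting argument
treats the resulting function, which is only approximately continuous,
and the conclusion is carried back to the original coordinates.

Here we prove the same theorem (Theorem 4.2) without these steps, by
working throughout with pairs of points of $Y$. We keep from
\cite{My1} the idea of looking for a set $E\in\mathcal P$ that almost
determines $f$ over an open set, and Proposition 4.1 recasts the final
strategy of that paper. Checking a strategy at a cluster point of a
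sequence of pairs is the device of A.~Bouziad's proof of the
Christensen--Saint-Raymond theorem; see A.~Bareche and A.~Bouziad
\cite[proof of Theorem 3.1]{BB}. The enumeration of supports in
Section 3 is G.~Gruenhage's strategy for the diagonal of a Corson
compact \cite{G}. Related strategies were applied to the Namioka
property in \cite{Bo1,Bo2,My2}. What we add is that this strategy
still works when the coordinates determine $f$ only up to
$\varepsilon$, if it is played in $Y$ itself, on the preimage of the
countably supported points. The closure of that preimage may be
smaller than $Y$, but it meets every fibre, and this is enough.

\section{Pairs of points and the Namioka property}

From now on $X$ is a topological space, $Y$ is a compact space and
$f:X\times Y\to\mathbb R$ is separately continuous. Put
$$
d(x,y,z)=|f(x,y)-f(x,z)|\qquad (x\in X,\ y,z\in Y).
$$
The function $d$ is continuous in $x$ for a fixed pair $(y,z)$. For a
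fixed $x$ it is a pseudometric on $Y$ and is continuous on $Y^2$. In
particular, if $(y,z)$ is a cluster point of a sequence $(y_n,z_n)$ in
$Y^2$, then $d(x,y,z)$ is a cluster point of the numbers
$d(x,y_n,z_n)$ for every $x\in X$. We write $\Delta$ for the diagonal
of $Y^2$.

The next two facts are standard.

\begin{proposition} If $X$ is $\beta$-unfavorable in some
$G_{\mathcal P}$-game, then $X$ is a Baire space.
\end{proposition}

{\bf Proof.} Let $U_0$ be a nonempty open set and let $G_1,G_2,\dots$
be dense open sets. The strategy $U_n=V_n\cap G_n$ loses some play,
so $U_0\cap\bigcap_n G_n\ne\emptyset$.\hfill$\diamondsuit$

\begin{proposition} Let $X$ be a Baire space. Suppose that for each
$\varepsilon>0$, each nonempty open $U\subseteq X$ contains a nonempty
open $V$ such that $d\le\varepsilon$ on $V\times W$ for some open
$W\supseteq\Delta$. Then $f$ has the Namioka property.
\end{proposition}

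{\bf Proof.} Let $G_n$ be the union of all open sets $V$ that admit
such a $W$ for $\varepsilon=1/n$. Each $G_n$ is open and dense, so
$A=\bigcap_n G_n$ is a dense $G_\delta$-set. If $x_0\in A$, $y_0\in Y$
and $n\in\mathbb N$, then for all $(x,y)$ near $(x_0,y_0)$
$$
|f(x,y)-f(x_0,y_0)|\le d(x,y,y_0)+|f(x,y_0)-f(x_0,y_0)|
\le \tfrac1n+\tfrac1n .
$$
Hence $f$ is continuous at $(x_0,y_0)$.\hfill$\diamondsuit$

\section{Mappings onto Valdivia compacts}

{\it The support} of $u\in\mathbb R^S$ is the set
$\{s\in S:u(s)\ne0\}$. {\it A Valdivia compact} is a space
homeomorphic to a compact subset of some $\mathbb R^S$ in which the
points of (at most) countable support are dense.

\begin{theorem} Let $X$ be $\beta$-unfavorable in some
$G_{\mathcal P}$-game, and let $\pi=(\pi_s)_{s\in S}:Y\to\mathbb R^S$
be a continuous mapping such that the points of countable support are
dense in $\pi(Y)$. Let $U\subseteq X$ be nonempty and open, let
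$\varepsilon>0$, and suppose that
\begin{equation}\label{fibre}
d(x,y,z)\le\varepsilon\quad\mbox{whenever $x\in U$ and
$\pi(y)=\pi(z)$.}
\end{equation}
Then $d\le4\varepsilon$ on $V\times W$ for some nonempty open
$V\subseteq U$ and some open $W\supseteq\Delta$.
\end{theorem}

{\bf Proof.} Let $L$ be the set of all $y\in Y$ for which $\pi(y)$ has
countable support. For $y\in L$, write this support as the union of
finite sets $S_1(y)\subseteq S_2(y)\subseteq\dots$. For a finite
$F\subseteq S$ and $n\in\mathbb N$, consider the open set
$$
W(F,n)=\{(y,z)\in Y^2:\ |\pi_s(y)-\pi_s(z)|<1/n
\mbox{ for all } s\in F\}\supseteq\Delta .
$$
We claim that there are a nonempty open $V\subseteq U$ and a set
$W=W(F,n)$ such that
\begin{equation}\label{claim}
d\le2\varepsilon\quad\mbox{on}\quad V\times(W\cap L^2).
\end{equation}

If not, $\beta$ can play as follows. He starts with $U_0=U$. Given
$V_n$, he puts $F_n=\bigcup_{k<n}\bigl(S_n(y_k)\cup S_n(z_k)\bigr)$,
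picks $(y_n,z_n)\in W(F_n,n)\cap L^2$ for which the open set
$$
U_n=\{x\in V_n:\ d(x,y_n,z_n)>2\varepsilon\}
$$
is nonempty, and plays $U_n$. Consider any resulting play, and let
$(y,z)$ be a cluster point of $(y_n,z_n)$. A coordinate $s$ that lies
in the support of some $\pi(y_k)$ or $\pi(z_k)$ belongs to $F_n$ for
all large $n$. Any other coordinate satisfies
$\pi_s(y_n)=\pi_s(z_n)=0$ for all $n$. In both cases
$\pi_s(y_n)-\pi_s(z_n)\to0$, and so $\pi(y)=\pi(z)$. By (\ref{fibre}),
$d(\cdot,y,z)\le\varepsilon$ on $U$. But
$d(\cdot,y,z)\ge2\varepsilon$ on $\bigcap_n U_n\subseteq U$. Thus
$\bigcap_n U_n=\emptyset$ and the strategy is winning. This
contradiction proves the claim.

Since $W$ is open, $W\cap L^2$ is dense in
$W\cap(\overline L\times\overline L)$. Hence (\ref{claim}) remains
true with $\overline L$ in place of $L$. The compact set
$\pi(\overline L)$ contains the dense subset $\pi(L)$ of $\pi(Y)$, so
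it equals $\pi(Y)$. Given $(y,z)\in W$, we can therefore choose
$y',z'\in\overline L$ with $\pi(y')=\pi(y)$ and $\pi(z')=\pi(z)$. Then
$(y',z')\in W$, and for every $x\in V$
$$
d(x,y,z)\le d(x,y,y')+d(x,y',z')+d(x,z',z)
\le\varepsilon+2\varepsilon+\varepsilon ,
$$
as required.\hfill$\diamondsuit$

As a by-product we recover a known result (see \cite{DG} and
\cite[Corollary 1.2]{Bo2}), which is not needed below.

\begin{corollary} If $X$ is a Baire space and $Y$ is a Valdivia
compact, then $f$ has the Namioka property.
\end{corollary}

{\bf Proof.} A Baire space is $\beta$-unfavorable in the Choquet game
\cite{S}. If $\pi$ is the embedding from the definition of a Valdivia
compact, then (\ref{fibre}) holds for all $U$ and $\varepsilon$. Apply
Theorem 3.1 and Proposition 2.2.\hfill$\diamondsuit$

\section{The Namioka property on $\beta-v$-unfavorable spaces}

As usual, $C_p(X)$ is the space of continuous real functions on $X$
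with the topology of pointwise convergence. Following \cite{My1}, we
call $X$ {\it $\beta-v$-unfavorable} if it is $\beta$-unfavorable in
the $G_{\mathcal P}$-game for a family $\mathcal P$ with these two
properties:

$(v_1)$ a union of finitely many members of $\mathcal P$ is again in
$\mathcal P$;

$(v_2)$ whenever $E\in\mathcal P$ and $K\subseteq C_p(X)$ is compact,
the subspace $\{g|_E:g\in K\}$ of $C_p(E)$ is a Valdivia compact.

The first property supplies the hypothesis (\ref{fibre}) of
Theorem 3.1.

\begin{proposition} Let $\mathcal P$ satisfy $(v_1)$ and let $X$ be
$\beta$-unfavorable in the $G_{\mathcal P}$-game. For every nonempty
open $U\subseteq X$ and every $\varepsilon>0$ there are a nonempty
open $U'\subseteq U$ and a set $E\in\mathcal P$ such that
$$
d(x,y,z)\le\varepsilon\quad\mbox{whenever $x\in U'$ and
$f(\cdot,y)|_E=f(\cdot,z)|_E$.}
$$
\end{proposition}

{\bf Proof.} If not, $\beta$ can play as follows. He starts with
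$U_0=U$. Given $(V_n,P_n)$, he picks $(y_n,z_n)\in Y^2$ such that
$d(\cdot,y_n,z_n)$ vanishes on the set
$P_1\cup\dots\cup P_n\in\mathcal P$ and the open set
$$
U_n=\{x\in V_n:\ d(x,y_n,z_n)>\varepsilon\}
$$
is nonempty, and he plays $U_n$. Consider any resulting play, and let
$(y,z)$ be a cluster point of $(y_n,z_n)$. The continuous function
$d(\cdot,y,z)$ vanishes on every $P_k$, hence on
$\overline{\bigcup_k P_k}$, and it is at least $\varepsilon$ on
$\bigcap_n U_n$. These two sets are therefore disjoint. So the
strategy is winning, a contradiction.\hfill$\diamondsuit$

\begin{theorem}{\bf (Mykhaylyuk)}. If $X$ is $\beta-v$-unfavorable,
then $X$ is a Namioka space.
\end{theorem}

{\bf Proof.} Let $\mathcal P$ be as in the definition. By
Proposition 2.1, $X$ is a Baire space. Let $Y$ be compact and let
$f:X\times Y\to\mathbb R$ be separately continuous. Fix a nonempty
open $U\subseteq X$ and $\varepsilon>0$, and take $U'$ and $E$ from
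Proposition 4.1.

The mapping $y\mapsto f(\cdot,y)$ from $Y$ to $C_p(X)$ is continuous,
so its image is compact. By $(v_2)$, the space
$Z=\{f(\cdot,y)|_E:y\in Y\}$ has an embedding $h:Z\to\mathbb R^S$ such
that the points of countable support are dense in $h(Z)$. The
continuous mapping $\pi(y)=h\bigl(f(\cdot,y)|_E\bigr)$ has image
$h(Z)$. Since $h$ is injective, $\pi$ satisfies (\ref{fibre}) with
$U'$ in place of $U$. Theorem 3.1 now gives a nonempty open
$V\subseteq U'\subseteq U$ and an open $W\supseteq\Delta$ with
$d\le4\varepsilon$ on $V\times W$. As $U$ and $\varepsilon$ were
arbitrary, $f$ has the Namioka property by
Proposition 2.2.\hfill$\diamondsuit$

\end{document}
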